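\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Ch}{A^{\mathrm{Ch}}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{Transversality of the canonical solution on symplectic manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a view to obstructing symplectic structures in higher dimensions, Ghosh extended the Seiberg--Witten equations with Taubes' perturbation to almost Hermitian manifolds of any even dimension. He showed that on a closed symplectic manifold they have a canonical solution, which is transversely cut out once the perturbation parameter is large. We give a short proof of this theorem. One relation between the coefficients of the two equations puts the linearisation in a normal form, and this is inverted by integration by parts and the Lax--Milgram lemma, without index theory. The argument also shows that transversality can fail for only finitely many positive values of the parameter, and for none on a K\"ahler manifold. Ellipticity and the index formula follow from the same normal form.
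\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A symplectic form on a closed manifold $M$ of dimension $n=2m$ provides an almost complex structure and a class in $H^2(M,\mathbb R)$ with non-zero top power. Taubes \cite{Taubes} showed that for $n=4$ these data do not suffice to produce a symplectic form. He perturbed the Seiberg--Witten equations of a symplectic four-manifold by $r$ times the symplectic form. For the canonical spin$^{\mathbb C}$ structure and large $r$ there is a single solution modulo gauge, and it is nondegenerate. The count of solutions is therefore $\pm1$.

Ghosh \cite{Ghosh} has proposed equations in every even dimension with which one might hope to repeat this argument. Besides a connection and a spinor, the unknowns include forms of odd degree. He leaves compactness open and obtains uniqueness in dimension six under an extra hypothesis, but he proves nondegeneracy in all dimensions. That proof is a long computation, and it prompts a question:
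\begin{center}
\textit{which feature of the equations makes the canonical solution nondegenerate?}
\end{center}
Each odd form enters the curvature equation through $d$ and $d^*$, with two coefficients that are perpendicular in the complex plane. We shall see that its coefficient in the Dirac equation is the sum of these two. Each non-zero summand makes an acute angle with the sum. Apart from a sign already present in dimension four, this is all the positivity that is needed.

\subsection{The equations and the main results}
Let $(M,g,J)$ be a closed almost Hermitian manifold of dimension $2m\geq4$, and put $\omega=g(J\cdot,\cdot)$. Throughout, \emph{$k$ is an odd integer and $p$ is an even integer}, both between $0$ and $m$. We write $\Lambda^j$ for real $j$-forms and $\re\Lambda^{0,j}$ for the forms $\alpha+\bar\alpha$ with $\alpha\in\Lambda^{0,j}$. For $\alpha\in\Omega^{0,j}$ we set $\db\alpha=(d\alpha)^{0,j+1}$. Hermitian products are linear in the first argument.

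The canonical spin bundles are $S_+^\can=\bigoplus_p\Lambda^{0,p}$ and $S_-^\can=\bigoplus_k\Lambda^{0,k}$, and $\psi_0$ is the section $1$ of $\Lambda^{0,0}$. A real covector $v$ acts by
\begin{equation}\label{clifford}
\cl(v)\psi=\sqrt2\,\big(v^{0,1}\wedge\psi-v^{0,1}\hook\psi\big),
\end{equation}
where contraction is the adjoint of the wedge product. A general spin$^{\mathbb C}$ structure has spin bundle $S=S^\can\otimes\mathcal L$ for a Hermitian line bundle $\mathcal L$. A unitary connection $A$ on $K^{-1}\otimes\mathcal L^2$ gives a Dirac operator $D_A$ on $S$. The Chern connection on the anticanonical bundle $K^{-1}$ is denoted by $\Ch$.

Let $s_j=1$ for $j\equiv0,3$ and $s_j=i$ for $j\equiv1,2\pmod4$. Clifford multiplication identifies
\begin{equation}\label{sum}
\bigoplus_{0<p<m}s_p\Lambda^p\ \oplus\ s_m\Lambda^m_+\qquad(\text{last summand only for even }m)
\end{equation}
with the trace-free Hermitian endomorphisms of $S_+$. For $\phi\in S_+$, the form $q(\phi)$ corresponds to the trace-free part of $\psi\mapsto\langle\psi,\phi\rangle\phi$. Let $\Pi$ be the orthogonal projection onto $i\mathbb R\,\omega\oplus\bigoplus_{p>0}s_p\re\Lambda^{0,p}$. For $\beta=\sum_{3\le k\le m}\beta_k$ with $\beta_k\in\re\Omega^{0,k}$, put
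\begin{align*}
\tilde\beta&=\sum_{3\le k<m}s_k\beta_k+\sum_{3\le k\le m}s_{2m-k}*\beta_k,\\
F_\beta&=2\sum_{3\le k<m}s_{k+1}\,d\beta_k+2\sum_{3\le k\le m}\delta_ks_{k-1}\,d^*\beta_k,
\end{align*}
where $\delta_k=(-1)^{(m+k+1)/2}$ for even $m$ and $\delta_k=(-1)^{(m+1)/2}$ for odd $m$.

\begin{definition}[Ghosh \cite{Ghosh}]
The equations with parameter $r$, for $A$ and $\beta$ as above and $\phi\in\Gamma(S_+)$, are
\begin{align}
\big(D_A+\cl(\tilde\beta)\big)\phi&=0,\label{Dirac}\\
\Pi\big(F_A-F_{\Ch}+F_\beta+rq(\psi_0)\big)&=\Pi\big(q(\phi)\big).\label{Curvature}
\end{align}
\end{definition}

A map $u:M\to S^1$ acts on solutions by $(A,\beta,\phi)\mapsto(A-2u^{-1}du,\beta,u\phi)$. A solution is \emph{transversely cut out} if the linearisation of the equations at it is surjective, with kernel the tangent space to the gauge orbit.

The next two statements are Theorems 1.3--1.5 of \cite{Ghosh}. The second is our main concern.

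\begin{theorem}\label{index}
The system \eqref{Dirac}, \eqref{Curvature} is elliptic modulo gauge, and its real index is
\[
2\int_M\big(\mathrm{ch}(\mathcal L)-1\big)\,\mathrm{td}(TM,J).
\]
\end{theorem}

\begin{theorem}\label{transversal}
Suppose that $d\omega=0$ and $S=S^\can$. For every $r>0$ the triple $(\Ch,0,\sqrt r\,\psi_0)$ solves \eqref{Dirac}, \eqref{Curvature}. For all sufficiently large $r$, this canonical solution is transversely cut out.
\end{theorem}

A few more lines give a statement that does not appear in \cite{Ghosh}.

\begin{theorem}\label{more}
In the setting of theorem \ref{transversal}, the canonical solution is transversely cut out for all but finitely many $r>0$. If $(M,g,J)$ is K\"ahler, there are no exceptions.
\end{theorem}

\begin{remark}
The coefficients in $\tilde\beta$ and $F_\beta$ go back to Fine and Ghosh \cite{FG}, who chose them so that $F_\beta$ appears in a Weitzenb\"ock formula. Lemma \ref{coefficients} below is an algebraic form of that choice. In dimension six the equations are close to those of Tanaka \cite{Tanaka}, who also computes an index by comparison with the Dolbeault complex.
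\end{remark}

\begin{remark}
The idea of viewing both linearised unknowns as spinors and eliminating one of them is taken from Ghosh's proof, which he models on the four-dimensional argument in Nicolaescu's book \cite{Nicolaescu}. Ghosh rescales the forms by recursively defined weights, so that the curvature equation becomes a Dirac equation, and eliminates the forms. He checks case by case that certain products of constants have positive real part. He then computes the symbol of the resulting second order operator on a basis, treating degree zero separately, and concludes with G\aa rding's inequality and the index theorem.

Here the curvature operator is not turned into a Dirac operator, and it is the spinor that is eliminated. The recursion and the second order symbol then never arise, lemma \ref{coefficients} replaces the case analysis, and surjectivity comes together with injectivity. No result of \cite{Ghosh} is assumed. We do not revisit its results on uniqueness, vortices or energy.
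\end{remark}

In \S\ref{s2} we find the normal form of the linearised curvature equation and deduce theorem \ref{index}. Theorems \ref{transversal} and \ref{more} are proved in \S\ref{s3}.

\section{Ellipticity and the index}\label{s2}

\subsection{Clifford multiplication and the coefficients}
By \eqref{clifford}, forms of type $(0,1)$ act by wedging and forms of type $(1,0)$ by contraction. Also $\cl(e_{2j-1}\wedge e_{2j})\psi_0=-i\psi_0$ in an orthonormal coframe with $\omega=\sum e_{2j-1}\wedge e_{2j}$. Hence
\begin{equation}\label{vacuum}
\cl(i\omega)\psi_0=m\psi_0,\qquad \cl(\gamma)\psi_0=2^{j/2}\gamma^{0,j}\quad\text{for }\gamma\in\Lambda^{0,j}\oplus\Lambda^{j,0},\ j>0,
\end{equation}
and the volume form $dv$ acts on $S_+$ as $(-i)^m$. A product $\gamma$ of $j$ orthonormal covectors satisfies $\cl(\gamma)^2=s_j^2$ and $\cl(\gamma)\cl(*\gamma)=\cl(dv)$. By linearity, for every $j$-form $\gamma$,
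\begin{equation}\label{star}
\cl(*\gamma)=(-i)^ms_j^2\,\cl(\gamma)\qquad\text{on }S_+.
\end{equation}

Write a variation of $(A,\beta)$ as $(2ia,b)$, and put $\xi_1=a$ and $\xi_k=b_k$ for $k\ge3$. Thus $\xi_k\in\re\Omega^{0,k}$ for every $k$. The variation of $F_A+F_\beta$ is
\[
\dot F=2\sum_k\big(x_k\,d\xi_k+y_k\,d^*\xi_k\big),\qquad
x_k=\begin{cases}s_{k+1},&k<m,\\0,&k=m,\end{cases}\qquad
y_k=\begin{cases}0,&k=1,\\\delta_ks_{k-1},&k\ge3.\end{cases}
\]
The variation of the operator in \eqref{Dirac} is $\cl(ia+\tilde b)$.

\begin{lemma}\label{coefficients}
On $S_+$ we have $\cl(ia+\tilde b)=\sum_k(x_k+y_k)\,\cl(\xi_k)$.
\end{lemma}

\begin{proof}
Since $s_k=s_{k+1}$, the terms $ia$ and $s_kb_k$ supply the $x_k$. By \eqref{star}, the term $s_{2m-k}*b_k$ acts as $(-i)^ms_{2m-k}s_k^2\,\cl(b_k)$. For even $m$ we have $s_{2m-k}=s_{k-1}$ and $(-i)^ms_k^2=\delta_k$. For odd $m$ we have $s_{2m-k}s_k^2=s_k^3=-is_{k-1}$ and $(-i)^{m+1}=\delta_k$. Either way the coefficient is $y_k$.
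\end{proof}

One of $s_{k-1},s_{k+1}$ is real and the other is imaginary. So $x_k$ and $y_k$ are perpendicular, and they are not both zero. Their sum $z_k=x_k+y_k$ is therefore non-zero, and
\begin{equation}\label{acute}
\re\frac{x_k}{z_k}=\frac{|x_k|^2}{|z_k|^2},\qquad \re\frac{y_k}{z_k}=\frac{|y_k|^2}{|z_k|^2}.
\end{equation}
In place of $\xi$ we use the spinor
\begin{equation}\label{eta}
\eta=\cl(ia+\tilde b)\psi_0,\qquad\text{whose components are}\quad\eta_k=2^{k/2}z_k\,\xi_k^{0,k}.
\end{equation}
The map $\xi\mapsto\eta$ is an isomorphism of real vector bundles onto $S_-^\can$.

\subsection{The linearised curvature equation}
For $\sigma=\sum_p\sigma_p\in S_+^\can$, let $\dot q(\sigma)$ be the derivative of $q$ at $\psi_0$ in the direction $\sigma$.

\begin{lemma}\label{quadratic}
There are constants $h_p>0$ with $\frac12\langle\dot q(\sigma),i\omega\rangle=h_0\re\sigma_0$ and $\dot q(\sigma)^{0,p}=h_p\sigma_p$ for $p>0$.
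\end{lemma}

\begin{proof}
The summands of \eqref{sum} are inequivalent irreducible representations of $SO(2m)$. By Schur's lemma there are constants $\kappa_p>0$ such that, for $\theta\in s_p\Lambda^p$ and $p>0$,
\[
\kappa_p\langle q(\phi),\theta\rangle=\operatorname{tr}_{S_+}\big(\cl(q(\phi))\,\cl(\theta)\big)=\langle\phi,\cl(\theta)\phi\rangle.
\]
(If $p=m$ and $\theta$ is anti-self-dual, all three terms vanish, by \eqref{star}.) Differentiating gives
\[
\kappa_p\langle\dot q(\sigma),\theta\rangle=2\re\langle\sigma,\cl(\theta)\psi_0\rangle .
\]
Now use \eqref{vacuum}. The choice $\theta=i\omega$ gives $h_0=m/\kappa_2$. For $\theta\in s_p\re\Lambda^{0,p}$ the left side is $2\kappa_p\re\langle\dot q(\sigma)^{0,p},\theta^{0,p}\rangle$ and $\theta^{0,p}$ is arbitrary, which gives $h_p=2^{p/2}/\kappa_p$.
\end{proof}

For a real function $f$ and a form $\Theta\in\bigoplus_{p>0}s_p\Omega^p$, define
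\[
T(f,\Theta)=h_0^{-1}\Big(\tfrac12\langle\Theta,i\omega\rangle+if\Big)+\sum_{p>0}h_p^{-1}\Theta^{0,p}.
\]
This depends only on the pair $(f,\Pi\Theta)$, and it identifies such pairs with sections of $S_+^\can$. Lemma \ref{quadratic} says that
\begin{equation}\label{Tq}
T\big(h_0\im\sigma_0,\dot q(\sigma)\big)=\sigma.
\end{equation}

\begin{proposition}\label{normal}
The operator $P:\Gamma(S_-^\can)\to\Gamma(S_+^\can)$ defined by $P\eta=T(d^*a,\dot F)$ has the form
\[
P=\db\,U+\db^*V+R,
\]
where $U$ and $V$ act on $\Lambda^{0,k}$ as constants $U_k$ and $V_k$ of positive real part. The term $R$ is a real-linear bundle map, and it vanishes in the K\"ahler case.
\end{proposition}

\begin{proof}
Let $\equiv$ denote equality up to terms of order zero which vanish in the K\"ahler case. We have $d\equiv\partial+\db$ and $d^*\equiv\partial^*+\db^*$, as well as the K\"ahler identity $2\db^*a^{0,1}\equiv d^*a-i\langle da,\omega\rangle$. Comparing types gives $\langle d^*b_3,\omega\rangle\equiv0$ and
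\begin{align*}
\tfrac12\langle\dot F,i\omega\rangle+i\,d^*a&\equiv2i\,\db^*a^{0,1}=\sqrt2\,\db^*\eta_1,\\
\dot F^{0,p}&\equiv2x_{p-1}\,\db\,\xi_{p-1}^{0,p-1}+2y_{p+1}\,\db^*\xi_{p+1}^{0,p+1}\qquad(p>0),
\end{align*}
the last term being absent if $p=m$. Substituting \eqref{eta}, we find the stated form with $V_1=\sqrt2/h_0$, with $U_k$ a positive multiple of $x_k/z_k$ for $k<m$, and with $V_k$ a positive multiple of $y_k/z_k$ for $k\ge3$. These have positive real part by \eqref{acute}. If $m$ is odd we may take $U_m=1$, since $\db$ is zero on $\Omega^{0,m}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{index}]
In the gauge $d^*a=0$, the linearisation is $D_A\oplus P$ up to bundle isomorphisms and terms of order zero. The symbol of $P$ at a real covector $v\ne0$ is
\[
\eta\longmapsto i\big(v^{0,1}\wedge U\eta-v^{0,1}\hook V\eta\big).
\]
The two terms are orthogonal. If the symbol kills $\eta$, it follows that $v^{0,1}\wedge\eta_k=0=v^{0,1}\hook\eta_k$ for each $k$, so $\cl(v)\eta=0$ and $\eta=0$. As $S_\pm^\can$ have equal rank, $P$ is elliptic.

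The same argument applies while $U$ and $V$ move linearly to the identity. So $P$ has the index of $\db+\db^*:\Omega^{0,\mathrm{odd}}\to\Omega^{0,\mathrm{even}}$. By the Atiyah--Singer theorem \cite{AS}, this operator has complex index $-\int_M\mathrm{td}(TM,J)$, while $D_A$ has complex index $\int_M\mathrm{ch}(\mathcal L)\,\mathrm{td}(TM,J)$. The real index is twice their sum.
\end{proof}

\section{The canonical solution}\label{s3}

\subsection{The linearisation in almost K\"ahler geometry}
From now on $d\omega=0$, $S=S^\can$ and $\lambda=\sqrt r>0$. Gauduchon \cite{Gauduchon} showed that on an almost K\"ahler manifold the Dirac operator $D=D_{\Ch}$ is
\[
D=\sqrt2\,(\db+\db^*).
\]
In particular $D\psi_0=0$. Since $q(\lambda\psi_0)=rq(\psi_0)$, the triple $(\Ch,0,\lambda\psi_0)$ is a solution.

Let $\sigma$ be the variation of $\phi$. The linearisations of \eqref{Dirac} and \eqref{Curvature} at this solution are $D\sigma+\lambda\eta$ and $\Pi(\dot F-\lambda\dot q(\sigma))$. We adjoin the gauge fixing operator
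\begin{equation}\label{gauge}
d^*a-\lambda h_0\im\sigma_0
\end{equation}
and apply $T$ to it and the curvature term. By \eqref{Tq}, the gauge fixed linearisation becomes
\begin{equation}\label{system}
\mathcal D_r(\sigma,\eta)=\big(D\sigma+\lambda\eta,\ P\eta-\lambda\sigma\big).
\end{equation}
Neither $D$ nor $P$ depends on $r$.

\subsection{Transversality}
Write $(\cdot,\cdot)$ for the real part of the $L^2$ product and $\|\cdot\|$ for the $L^2$ norm. We use two standard facts about $D$ on a closed manifold \cite[Chapter III]{LM}. First, $\|\eta\|_1^2=\|D\eta\|^2+\|\eta\|^2$ defines a norm equivalent to the Sobolev $H^1$ norm. Second, if $\sigma\in L^2$ and $D\sigma\in L^2$ in the weak sense, then $\sigma\in H^1$. We also use the Lax--Milgram lemma \cite[\S6.2.1]{Evans}: if a bounded bilinear form $B$ on a real Hilbert space is coercive, then $\eta\mapsto B(\eta,\cdot)$ is an isomorphism onto the dual space. Coercive means that $B(\eta,\eta)$ is at least a fixed positive multiple of the squared norm of $\eta$.

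\begin{proof}[Proof of theorem \ref{transversal}]
Consider the bounded bilinear form on $H^1(S_-)$ given by
\[
B_r(\eta,\chi)=(P\eta,D\chi)+r(\eta,\chi).
\]

\noindent\textit{Part 1: $B_r$ is coercive for large $r$.}
For smooth $\eta$, proposition \ref{normal} and integration by parts in the cross terms give
\begin{align*}
\tfrac1{\sqrt2}(P\eta,D\eta)={}&\sum_k\Big(\re U_k\,\|\db\eta_k\|^2+\re V_k\,\|\db^*\eta_k\|^2\Big)\\
&+(\db^2U\eta,\eta)+(V\eta,\db^2\eta)+\tfrac1{\sqrt2}(R\eta,D\eta).
\end{align*}
The first line is at least a positive multiple of $\|D\eta\|^2$. The operator $\db^2$ has order at most one, because $v^{0,1}\wedge v^{0,1}=0$. So the second line is $O(\|\eta\|\,\|\eta\|_1)$. Hence there are $c>0$ and $C\ge0$, independent of $r$, with
\begin{equation}\label{estimate}
B_r(\eta,\eta)\ \ge\ c\|D\eta\|^2+r\|\eta\|^2-C\|\eta\|\,\|\eta\|_1 .
\end{equation}
By density this holds on $H^1$. For $r\ge r_0:=c+C^2/(2c)$ the right side is at least $\frac c2\|\eta\|_1^2$.

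\medskip
\noindent\textit{Part 2: $\mathcal D_r:H^1\to L^2$ is an isomorphism.}
Let $\mu\in L^2(S_-)$ and $\nu\in L^2(S_+)$. The second component of $\mathcal D_r(\sigma,\eta)=(\mu,\nu)$ says that $\sigma=\lambda^{-1}(P\eta-\nu)$. With this $\sigma$, the first component holds weakly if and only if
\[
B_r(\eta,\chi)=(\nu,D\chi)+\lambda(\mu,\chi)\qquad\text{for all }\chi\in H^1(S_-).
\]
By the Lax--Milgram lemma there is exactly one such $\eta\in H^1$. Then $\sigma$ and $D\sigma=\mu-\lambda\eta$ lie in $L^2$, so $\sigma\in H^1$. Thus $\mathcal D_r$ is bijective. Being elliptic, it is also an isomorphism $H^{l+1}\to H^l$ for every $l\ge0$, and on smooth sections.

\medskip
\noindent\textit{Part 3: removing the gauge condition.}
By part 2 the linearised equations are surjective. Their kernel contains the infinitesimal gauge transformations $(a,b,\sigma)=(-df,0,i\lambda f\psi_0)$, on which \eqref{gauge} takes the value $-(d^*d+rh_0)f$. The operator $d^*d+rh_0$ is invertible. So from any element of the kernel we can subtract an infinitesimal gauge transformation to make \eqref{gauge} vanish. The result lies in $\ker\mathcal D_r=0$. The kernel is therefore the tangent space to the gauge orbit.
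\end{proof}

\begin{remark}
The operator $d^*d+rh$ is invertible for every $h>0$. So the gauge fixed linearisation remains an isomorphism when $h_0$ in \eqref{gauge} is replaced by any positive constant. The gauge used in \cite{Ghosh} has $h=\frac12$.
\end{remark}

\begin{proof}[Proof of theorem \ref{more}]
Parts 2 and 3 need only that $\eta\mapsto B_r(\eta,\cdot)$ be an isomorphism from $H^1$ to its dual. In the K\"ahler case $\db^2=0$ and $R=0$. So \eqref{estimate} holds with $C=0$, and $B_r$ is coercive for every $r>0$.

In general, define $Q$ on $H^1(S_-)$ by $B_{r_0}(Q\eta,\chi)=(\eta,\chi)$ for all $\chi$. This operator is compact by Rellich's lemma, and
\[
B_r(\eta,\chi)=B_{r_0}\big(\eta-(r_0-r)Q\eta,\ \chi\big).
\]
By the Fredholm alternative, transversality can fail at $r\in(0,r_0)$ only if $(r_0-r)^{-1}$ is an eigenvalue of $Q$. A compact operator has only finitely many eigenvalues larger than $r_0^{-1}$.
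\end{proof}

\end{document}
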